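\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\lineal}{\textsc{lineal}}
\newcommand{\llin}{\ensuremath{\lambda^{\rightarrow}_{\mathit{lin}}}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}{\rightsquigarrow}
\newcommand{\Wf}{W^{\rightarrow}}
\newcommand{\Wb}{W^{\leftarrow}}
\newcommand{\Rv}{R_{\mathrm v}}
\newcommand{\Rs}{R_{\mathrm s}}
\newcommand{\bit}{\mathsf b}
\newcommand{\CC}{\mathbb C}

\title{Unitary reduction for the linear-algebraic $\lambda$-calculus}
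\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The linear-algebraic $\lambda$-calculus was designed as a language for quantum superpositions of programs. Its reduction is neither injective nor norm-preserving, so it is not a quantum evolution. The usual remedy is to restrict the language until every construct is unitary.

We show that the language can be left as it is. We define a unitary operator that moves along the reduction steps of the pure untyped calculus, forwards and backwards, and keeps no history. It carries the inputs of a terminating term to their results, with no garbage and with error tending to zero, exactly when the operator denoted by the term is an isometry. Its running time is bounded by an explicit cost. Every isometric term compiles to a quantum circuit of size polynomial in its cost and in the length and size of its reductions. Conversely, every circuit is denoted by a pure term of polynomial cost. Finally, for each term the best cost is exactly the Las Vegas query complexity of the corresponding task with black-box scalars.
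\end{abstract}

\section{Introduction}

There are two opposite ways of putting $\lambda$-terms in superposition. Van Tonder~\cite{vT04} stores a term in a quantum register and requires reduction to be unitary. To achieve this he records a history and restricts the language. As a result, the terms in a superposition all have the same shape and differ only in their bits. In the linear-algebraic $\lambda$-calculus \lineal{} of Arrighi and Dowek~\cite{AD08}, arbitrary terms may be superposed and every function acts linearly, but reduction is just a rewrite system. Assaf, D\'iaz-Caro, Perdrix, Tasson and Valiron~\cite{ADPTV14} relate \lineal{} to the algebraic $\lambda$-calculus~\cite{Vau09}. They identify the long-term aim of this line of work: to find a way, other than van Tonder's, of making such calculi agree with quantum computation. The purpose of this paper is to give one.

The difficulties are already visible in the term
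\[
  F=\lambda x\,\bigl(\tfrac12.x+\tfrac12.(\mathsf{id})\,x\bigr),\qquad\text{where }\mathsf{id}=\lambda y\,y .
\]
It denotes the identity. However, the reduction of $(F)\,B$ passes through a vector of norm $1/\sqrt2$, and it merges two different branches. These branches also finish at different times. Recording a history would make the reduction injective, but the two halves would then no longer add up.

The way out is to stop asking the unitary operator to follow reduction in one direction only. We treat the reduction graph as a medium through which a wave travels. A step that is not isometric reflects part of the wave, and this part travels backwards, by expansion. When the term as a whole denotes an isometry, all the reflections cancel. In general, if the term denotes a bounded operator $A$, a long wave packet carrying the input $\psi$ is split as follows:
\begin{equation}\label{eq:split}
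  (1-A^\dagger A)(1+A^\dagger A)^{-1}\psi\ \text{ is reflected,}\qquad
  2A(1+A^\dagger A)^{-1}\psi\ \text{ is transmitted.}
\end{equation}
We call this evolution \emph{unitary reduction}. Our contribution is to prove that it makes the pure untyped calculus a model of quantum computation, in the following sense.
\begin{enumerate}
\item Unitary reduction executes every terminating term that denotes an isometry, on finitely or infinitely many inputs. No type, orthogonality proof or synchronisation is needed (Theorems~\ref{th:sim} and~\ref{th:all}).
\item Once the length of reductions and the size of terms are bounded, one round of unitary reduction has a circuit of polynomial size, built from the syntax alone. The number of rounds is bounded by an explicit cost. Hence every isometric term compiles to a circuit (Theorem~\ref{th:compile}).
\item Every circuit is denoted by a pure term whose cost on this same machine is polynomial (Theorem~\ref{th:complete}). In particular, polynomial cost characterises $\mathsf{BQP}$.
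\item For each term, and with the best choice of weights, the cost is optimal among all evaluators that treat the scalars as a black box. This includes the constant factor (Theorem~\ref{th:opt}).
\end{enumerate}
The simulations are shown in Figure~\ref{fig:relation}. They have two limitations. The output is exact only in the limit of long packets. Also, the cost may be much larger than the number of reduction steps, which is unavoidable if one-way permutations exist (Section~\ref{sec:forget}).

\begin{figure}[t]
\[
\text{isometric terms}\ \xrightarrow{\ \text{Th.~\ref{th:sim},~\ref{th:all}}\ }\
\text{unitary reduction}\
\begin{array}{c}\xrightarrow{\ \text{Th.~\ref{th:compile}}\ }\\[-1ex]
\xleftarrow[\ \text{Th.~\ref{th:complete}}\ ]{}\end{array}\
\text{quantum circuits}
\]
\caption{Each arrow points to the system that does the simulating.}\label{fig:relation}
\end{figure}

\subsection*{Related works}
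We draw on two bodies of work, one on languages with quantum control and one on quantum walks.

Most languages with quantum control obtain unitarity construct by construct, through linear typing and orthogonality conditions~\cite{AG05,SVV18}. This remains the method of recent languages with higher-order features or compilers~\cite{CHPV25,HT26,AJ26,LVV26}. The realisability model of~\cite{DGMV19} instead selects the terms that are isometric by their meaning, but it does not give a quantum process that runs them. On the negative side, Linden and Popescu~\cite{LP98} observe that branches which halt at different times do not interfere. Yuan, Villanyi and Carbin~\cite{YVC24} prove that a transition system lifted to superpositions must be injective and synchronised, which excludes $\beta$-reduction. Our results do not contradict theirs, since unitary reduction is not a lifting of the transition function. Steady waves have been proposed as a reading of loops whose body is already unitary~\cite{AM22,KS26}. In classical computing, Lange, McKenzie and Tapp~\cite{LMT00} avoid Bennett's history~\cite{Ben73} by also visiting the predecessors of a configuration. Unitary reduction can be seen as a linear analogue of their method.

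Our operator is a product of two reflections, as in the walks of Szegedy~\cite{Sze04}. Its analysis by a flow and a potential comes from span programs and electric networks~\cite{RS12,Bel13}. We use it in the form given by the \emph{transducers} of Belovs, Jeffery and Yolcu~\cite{BY23,BJY24}, to whom Lemma~\ref{lem:packet} is due. The closest construction is Cornelissen's composition of state reflections along a hypergraph~\cite{Cor25}; see also~\cite{JP24}. Transducers have recently been used for Cayley transforms of linear combinations of unitaries~\cite{ADSZZ26}, and instance-dependent bounds are known for linear systems~\cite{DLS26}. Thus the proof technique of Section~\ref{sec:sim} is not new. To our knowledge, its application to non-unitary rewriting is new, as are the two simulations between pure terms and circuits and the optimality theorem.

\subsection*{Plan of the paper}
Section~\ref{sec:lang} recalls the calculus and defines unitary reduction. Section~\ref{sec:sims} contains the three simulations and the optimality theorem. Section~\ref{sec:disc} discusses the cost and some open questions. The syntactic lemmas are proved in the appendix.

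\section{The language and its reductions}\label{sec:lang}

\subsection{The original setting}
We use the call-by-value presentation \llin{} of \lineal{} given in~\cite{ADPTV14}:
\[
\begin{array}{rcll}
M,N&::=&B\mid (M)\,N\mid 0\mid \alpha.M\mid M+N&\text{(terms),}\\
V&::=&B\mid 0\mid\alpha.V\mid V+V&\text{(values),}\\
B&::=&x\mid\lambda x\,M&\text{(basis terms).}
\end{array}
\]
Scalars are taken in $\mathbb Q(i,\sqrt2)$, a choice that matters only for effectiveness. Terms are identified up to renaming of bound variables and nothing else. The \emph{size} of a term is its number of nodes. We write $(M)\,N_1\dots N_l$ for a left-nested application.

The rules of \llin{} are $(\lambda x\,M)\,B\to M[x:=B]$, the oriented axioms of vector spaces, and linearity of application. Application is linear on the left when the argument is a value, and on the right when the function is a basis term. Reduction takes place under sums and scalars, in function position, and in the argument of a value. It never takes place under $\lambda$.

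\subsection{Elementary steps}
We fix the left-to-right strategy and cut it into elementary steps. Each closed term $M$ gives a basis vector $\ket M$. For a set $X$, we write $\CC^{(X)}\subseteq\ell^2(X)$ for the finitely supported vectors. Inner products are antilinear in their first argument.

Evaluation contexts are $E::=[\,]\mid (E)\,N\mid (B)\,E$. The \emph{steps} are
\[
\begin{array}{rcl@{\qquad\qquad}rcl}
E[(\lambda x\,M)\,B]&\step&\ket{E[M[x:=B]]},& E[M+N]&\step&\ket{E[M]}+\ket{E[N]},\\
E[\alpha.M]&\step&\alpha\ket{E[M]},& E[0]&\step&\text{the empty sum}.
\end{array}
\]
The term on the left is the \emph{source} of the step. The terms on the right are its \emph{targets}, even when $\alpha=0$. Every closed term is either an abstraction or the source of exactly one step.

A closed term \emph{terminates} if no infinite path from sources to targets starts at it. Its \emph{result} $\sem M$ is then a finite combination of closed abstractions. It is defined by $\sem B=\ket B$ and by $\sem M=\sum_j\alpha_j\sem{M_j}$ when $M\step\sum_j\alpha_j\ket{M_j}$. This agrees with the original calculus on its strongly normalising terms.

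\begin{lemma}\label{lem:agree}
Let $M$ be closed and strongly normalising in \llin{} modulo associativity and commutativity of $+$. Then $M$ terminates, and it reduces in \llin{} to a value which, read as a vector, is $\sem M$.
\end{lemma}
\begin{proof}
By induction on the length of the longest reduction. See Appendix~\ref{app:agree}.
\end{proof}

\subsection{Unitary reduction}
We define unitary reduction for any suitable graph of steps, so that the definition covers several fragments of the calculus at once.

Consider a countable set $X$ of \emph{vertices} and a countable family of steps $r:p_0\step\sum_{j=1}^k\alpha_j\ket{p_j}$, with $k\ge0$, $p_j\in X$ and $\alpha_j\in\CC$. The step $r$ has $k+1$ \emph{ends} $e=(r,j)$. The end $e$ \emph{lies at} the vertex $p_e=p_j$. Its coefficient is $a_e=-1$ if $j=0$ and $a_e=\alpha_j$ otherwise. For $\psi,\varphi\in\CC^{(X)}$, a \emph{flow} from $\psi$ to $\varphi$ is a finitely supported family of complex numbers $(c_r)$ such that
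\begin{equation}\label{eq:flow}
  \psi+\sum_e f_e\ket{p_e}=\varphi,\qquad\text{where }f_e=c_ra_e\text{ for each end $e$ of $r$}.
\end{equation}
Thus a flow rewrites $\psi$ into $\varphi$, applying the step $r$ to a total amplitude $c_r$.

\begin{definition}\label{def:net}
A \emph{network} is such a graph, together with \emph{inputs} $I\subseteq X$, \emph{outputs} $O\subseteq X$, a map $\sem{\cdot}:X\to\CC^{(O)}$ and a \emph{weight} $w_e>0$ for each end, subject to the following conditions.
\begin{enumerate}
\item[(N1)] $\sem o=\ket o$ for each output $o$, and $\sum_{e\in r}a_e\sem{p_e}=0$ for each step $r$.
\item[(N2)] Each input $p$ has a flow from $\ket p$ to $\sem p$, and $\ket p\mapsto\sem p$ extends to a bounded operator $A:\ell^2(I)\to\ell^2(O)$.
\item[(N3)] $\sum_{e:\,p_e=p}w_e<\infty$ for each vertex $p$, and $\sum_e w_e|\ip{\sem{p_e}}{\ket o}|^2<\infty$ for each output $o$.
\end{enumerate}
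We say that the network \emph{denotes} $A$.
\end{definition}

For example, let $I$ be a finite set of terminating closed terms. Let $X$ be the set of terms reachable from $I$, and $O$ the set of abstractions in $X$. This is a network for any choice of weights.

Let $\mathcal E$ be the Hilbert space with the ends as orthonormal basis. Let $\mathcal P=\ell^2(I)\oplus\ell^2(O)$ be the space of \emph{ports}, with basis vectors $\ket{\mathrm{in},p}$ and $\ket{\mathrm{out},p}$. To each vertex and each step we associate the vectors
\[
  \sigma_p=\ket{\mathrm{in},p}-\ket{\mathrm{out},p}+\sum_{e:\,p_e=p}\sqrt{w_e}\,\ket e,
  \qquad
  \rho_r=\sum_{e\in r}\frac{a_e}{\sqrt{w_e}}\,\ket e,
\]
where ports that do not exist are omitted. The $\sigma_p$ have disjoint supports, and so do the $\rho_r$. We define two reflections of $\mathcal P\oplus\mathcal E$:
\begin{itemize}
\item $\Rv$ negates every $\sigma_p$ and fixes the vectors orthogonal to all of them;
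\item $\Rs$ fixes $\mathcal P$ and every $\rho_r$, and negates the vectors orthogonal to all of these.
\end{itemize}

\begin{definition}
The \emph{unitary reduction} of a network is the following unitary operator $U$ on $(\ell^2(\mathbb Z)\otimes\mathcal P)\oplus\mathcal E$. It first applies $\Rs\Rv$ to the subspace $(\ket0\otimes\mathcal P)\oplus\mathcal E$, and the identity to its complement. It then shifts $\ket k\otimes\xi$ to $\ket{k+1}\otimes\xi$. One application of $U$ is a \emph{round}.
\end{definition}

A basis vector of $\mathcal E$ describes a single step and carries no information on how that step was reached. A round moves amplitude only between steps that share a term. On an unbranched sequence of $\beta$-steps with equal weights, $U$ sends the target end of each step to the target end of the next one, which is ordinary reduction.

The register $\ell^2(\mathbb Z)$ brings inputs to the network and takes results away. For $\xi\in\mathcal P$, the incoming and outgoing \emph{packets} of length $K$ are
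\[
  \xi_K^-=\frac1{\sqrt K}\sum_{k=1-K}^{0}\ket k\otimes\xi,\qquad
  \xi_K^+=\frac1{\sqrt K}\sum_{k=1}^{K}\ket k\otimes\xi .
\]
Both are product states whose first factor does not depend on $\xi$.

\begin{definition}\label{def:cost}
Suppose that $A$ is an isometry, and let $\psi\in\CC^{(I)}$. The \emph{forward} and \emph{backward energies} of $\psi$ are
\[
  \Wf(\psi)=\inf\sum_e\frac{|f_e|^2}{w_e},\qquad
  \Wb(\psi)=\sum_e w_e|g_e|^2\quad\text{with }g_e=\ip{\sem{p_e}}{A\psi}.
\]
The infimum is over the flows from $\psi$ to $A\psi$. The \emph{cost} $W$ of the network is the supremum of $\max(\Wf(\psi),\Wb(\psi))$ over the unit vectors $\psi\in\CC^{(I)}$.
\end{definition}

With unit weights, the forward energy counts the steps of the reduction, each with its squared amplitude. The backward energy counts in the same way all the steps that lead to the result.

\subsection{Discussion on consistency}\label{sec:consistency}
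The unrestricted equational theory of the calculus is inconsistent~\cite{AD08,Vau09,ADPTV14}, and this has a physical meaning here. Let $Y_B=(\Delta)\,\Delta$ with $\Delta=\lambda x\,(B+(x)\,x)$. The steps from $Y_B$ and from $B+Y_B$, each taken once, form a flow from the zero vector to $\ket B$. Suppose that we add them to a network for every output $B$. Then every input has a flow to the zero vector, and the proof of Lemma~\ref{lem:witness}(1) below shows that every input is sent back unchanged. The graph has become a perfect mirror.

Condition (N1) excludes this. We shall satisfy it in two ways: in Section~\ref{sec:sim} by keeping the terminating terms, and in Section~\ref{sec:compile} by counting steps.

\section{Simulations}\label{sec:sims}

We first show that unitary reduction computes the right operator. We then compare it with circuits in both directions, and finally with arbitrary evaluators.

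\subsection{Unitary reduction simulates algebraic reduction}\label{sec:sim}

Let $S$ be the reflection of $\mathcal P$ that fixes the graph $\{(\psi,A\psi)\}$ of $A$ and negates its orthogonal complement $\{(A^\dagger\varphi,-\varphi)\}$.

\begin{theorem}[Simulation]\label{th:sim}
In any network, for every $\xi\in\mathcal P$,
\[
  \lim_{K\to\infty}\bigl\|U^K\xi^-_K-(S\xi)^+_K\bigr\|=0 .
\]
The two components of $S(\psi,0)$ are given by~\eqref{eq:split}. The reflected component vanishes for all $\psi$ if and only if $A$ is an isometry. In that case, for all $\psi\in\CC^{(I)}$ and $K\geq1$,
\begin{equation}\label{eq:error}
  \bigl\|U^K(\psi,0)^-_K-(0,A\psi)^+_K\bigr\|\le\sqrt{\frac{\Wf(\psi)+\Wb(\psi)}{K}} .
\end{equation}
\end{theorem}

\begin{example}
Take the term $F$ of the introduction. Let the inputs be all the terms $(F)\,B$ with $B$ a closed abstraction, let the vertices be the terms reachable from them, and use unit weights. Each input has its own five steps:
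\[
\begin{array}{l|ccccc}
\text{source}&(F)\,B&\frac12.B+\frac12.(\mathsf{id})\,B&\frac12.B&\frac12.(\mathsf{id})\,B&(\mathsf{id})\,B\\[.3ex]\hline
c_r&1&1&1&1&1/2\\
\sum_{e\in r}|f_e|^2&2&3&5/4&5/4&1/2\\
\sum_{e\in r}|g_e|^2&2&3/2&5/4&5/4&2
\end{array}
\]
Both energies equal $8$. So any normalised superposition of programs goes through $F$ with error at most $4/\sqrt K$. The two branches of different lengths add up as the calculus prescribes.
\end{example}

A single weighted graph serves for the whole calculus. Only the place where the inputs are attached depends on the program.

\begin{theorem}[Universality]\label{th:all}
Let $X$ be the set of all terminating closed terms, with their steps, and let $O$ be the set of all closed abstractions. There are fixed weights that make this a network for every $I\subseteq X$ on which $\ket M\mapsto\sem M$ is bounded. If $I$ is decidable, then $U$ is computable, in the sense that the image of each basis vector can be computed to any precision in norm.

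In particular, let $F$ be a closed term and $\mathcal B$ any set of closed abstractions. If the terms $(F)\,B$ for $B\in\mathcal B$ terminate with orthonormal results, then unitary reduction executes $F$ on every vector of $\ell^2(\mathcal B)$, with error tending to zero.
\end{theorem}

We now prove the two theorems. For $\xi,\xi'\in\mathcal P$ and $z\in\mathcal E$, write $\xi\Rightarrow_z\xi'$ if $\Rs\Rv(\xi\oplus z)=\xi'\oplus z$. This relation is linear in $(\xi,z,\xi')$.

\begin{lemma}[\cite{BY23,BJY24}]\label{lem:packet}
If $\xi\Rightarrow_z\xi'$, then $\|U^K\xi^-_K-(\xi')^+_K\|\le2\|z\|/\sqrt K$.
\end{lemma}
\begin{proof}
Start from $\xi^-_K\oplus z/\sqrt K$. Each round turns one of the $K$ copies of $\xi/\sqrt K$ into $\xi'/\sqrt K$ and restores $z/\sqrt K$. Hence $U^K(\xi^-_K\oplus z/\sqrt K)=(\xi')^+_K\oplus z/\sqrt K$. Removing $z/\sqrt K$ changes each side by $\|z\|/\sqrt K$.
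\end{proof}

\begin{lemma}\label{lem:witness}
Let $\psi\in\CC^{(I)}$ and $\varphi\in\CC^{(O)}$.
\begin{enumerate}
\item Given a flow from $\psi$ to $\varphi$, let $u=\sum_r c_r\rho_r=\sum_e f_ew_e^{-1/2}\ket e$. Then $(\psi,\varphi)\Rightarrow_u(\psi,\varphi)$.
\item Let $v=\sum_e w_e^{1/2}\ip{\sem{p_e}}{\varphi}\ket e$. Then $v$ is orthogonal to every $\rho_r$, and $(A^\dagger\varphi,-\varphi)\Rightarrow_v-(A^\dagger\varphi,-\varphi)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The coordinate $p$ of~\eqref{eq:flow} says that $(\psi,\varphi)\oplus u$ is orthogonal to $\sigma_p$. So $\Rv$ fixes this vector. Since $u$ is a combination of the $\rho_r$, so does $\Rs$.

(2) By (N3), $v$ has finite norm. By (N1), $\ip{\rho_r}v=\ip{\sum_{e\in r}a_e\sem{p_e}}\varphi=0$, so $\Rs v=-v$. The number $\ip{\sem p}\varphi$ equals $(A^\dagger\varphi)_p$ when $p\in I$, and $\varphi_p$ when $p\in O$. Therefore
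\[
  (A^\dagger\varphi,-\varphi)\oplus v=\sum_p\ip{\sem p}\varphi\,\sigma_p .
\]
Thus $\Rv$ negates this vector, and $\Rs$ then restores the sign of $v$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{th:sim}]
The linear maps $\xi\mapsto U^K\xi^-_K-(S\xi)^+_K$ have norm at most $2$. So the vectors on which they tend to zero form a closed subspace. By (N2) and the two lemmas, this subspace contains $(\psi,A\psi)$ and $(A^\dagger\varphi,-\varphi)$ for all finitely supported $\psi$ and $\varphi$. These vectors are dense in the graph of $A$ and in its complement respectively. Hence the subspace is $\mathcal P$.

Let $\chi=(1+A^\dagger A)^{-1}\psi$. Then $(\psi,0)=(\chi,A\chi)+(A^\dagger A\chi,-A\chi)$, so $S(\psi,0)=((1-A^\dagger A)\chi,\,2A\chi)$. This is~\eqref{eq:split}. The first component always vanishes exactly when $A^\dagger A=1$.

In that case, apply Lemma~\ref{lem:witness} with $\varphi=A\psi$. Averaging its two statements gives $(\psi,0)\Rightarrow_{(u+v)/2}(0,A\psi)$. Since $u\perp v$, Lemma~\ref{lem:packet} bounds the error by $\sqrt{(\|u\|^2+\|v\|^2)/K}$. Taking the infimum over flows gives~\eqref{eq:error}.
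\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{th:all}]
Condition (N1) is the definition of $\sem\cdot$. By K\H{o}nig's lemma a terminating term has a finite tree of steps, which gives the flow required by (N2). Termination is therefore semi-decidable, and we can effectively list the steps as $r_1,r_2,\dots$ without repetition. Give each end of $r_i$ the weight
\[
  2^{-i}\Big/\Bigl(1+\sum_{e\in r_i}\|\sem{p_e}\|^2\Bigr).
\]
A step has at most three ends. So $\sum_e w_e\le3$ and $\sum_e w_e\|\sem{p_e}\|^2\le1$, which gives (N3).

The weights are computable, and the steps after $r_i$ have total weight at most $3\cdot2^{-i}$. If $I$ is decidable, each $\sigma_p$ can thus be computed to any precision in norm. Every basis vector lies in the support of exactly one $\sigma_p$, so $\Rv$ is computable. So is $\Rs$, which consists of blocks of dimension at most three. The last claim is Theorem~\ref{th:sim} for $I=\{(F)\,B: B\in\mathcal B\}$.
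\end{proof}

\subsection{Circuits simulate unitary reduction}\label{sec:compile}

The weights of Theorem~\ref{th:all} are found by evaluating terms, so that theorem says nothing about efficiency. The network of reachable terms is no better, because it may be hard to tell which predecessors of a term are reachable. We now define a network with unit weights that is read off the syntax.

A \emph{program} $\pi=(F,\Sigma,n)$ consists of a closed term $F$, a finite nonempty set $\Sigma$ of closed abstractions, and an integer $n\ge0$. Its inputs are the terms $(F)\,B_1\dots B_n$ with $B_i\in\Sigma$. We write $|\pi|$ for its length in bits, with $n$ in unary. The program is \emph{$s$-bounded} if every path from an input has at most $s$ steps and meets only terms of size at most $s$.

The \emph{library} $\mathcal L$ of $\pi$ is the set of subterms, open or closed, of $F$ and of the members of $\Sigma$. An \emph{instance} of $Q\in\mathcal L$ is obtained by substituting closed abstractions for its free variables. A step is \emph{licensed} by a non-variable $Q\in\mathcal L$ if the term that it consumes, namely $\lambda x\,M$, $M+N$, $\alpha.M$ or $0$, is an instance of $Q$.

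\begin{definition}\label{def:machine}
Let $\pi$ be $s$-bounded. Call a term \emph{small} if it is closed, has size at most $s$ and uses only scalars that occur in $\pi$. The network $\mathcal N(\pi,s)$ is defined as follows.
\begin{itemize}
\item The outputs are the small abstractions. The other vertices are the pairs $(t,M)$, where $0\le t\le s$ and $M$ is small and not an abstraction. For an abstraction $B$, the notation $(t,B)$ means $B$.
\item The inputs are the vertices $(0,M)$ with $M$ an input of $\pi$.
\item There is a step $(t,M)\step\sum_j\alpha_j\ket{(t+1,M_j)}$ for each $t<s$, each step $M\step\sum_j\alpha_j\ket{M_j}$ between small terms, and each $Q$ that licenses it.
\item All weights are $1$.
\end{itemize}
The map $\sem\cdot$ is defined from (N1) by downward induction on $t$. It is zero at a non-output that is the source of no step.
\end{definition}

By Lemma~\ref{lem:licence} below, no step is missing on a path from an input. So this is a network, and it denotes the map $A$ that sends each input of $\pi$ to its result. Non-terminating terms may occur among the vertices, but the counter $t$ makes them harmless. The counter does not appear in the outputs.

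\begin{theorem}[Compilation]\label{th:compile}
Let $\pi$ be an $s$-bounded program that denotes an isometry $A$. Let $W\ge1$ be an integer bounding the cost of $\mathcal N(\pi,s)$, and let $0<\varepsilon<1$. There is a circuit over a fixed universal gate set, with
\[
  W\varepsilon^{-2}\cdot\mathrm{poly}\bigl(|\pi|,s,\log(W/\varepsilon)\bigr)
\]
gates, that maps $\psi\otimes\ket{0\dots0}$ to within $\varepsilon$ of $A\psi\otimes\ket{0\dots0}$ for every unit vector $\psi$. Here input tuples and output abstractions are coded in binary. The circuit is computable from $(\pi,s,W,\varepsilon)$ in time polynomial in $|\pi|$, $s$, $W$ and $1/\varepsilon$.
\end{theorem}

The proof uses two lemmas. The first is the subterm property familiar from abstract machines. The second says that although a term may have exponentially many predecessors, they can be numbered efficiently.

\begin{lemma}\label{lem:licence}
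Let $M$ be built by applications from closed members of $\mathcal L$. Then every step on a path from $M$ is licensed.
\end{lemma}

\begin{lemma}\label{lem:rank}
In time polynomial in $|\pi|$ and $s$, one can compute the number $d(p)$ of ends lying at a vertex $p$ of $\mathcal N(\pi,s)$. One can also compute, in both directions, a bijection between these ends and $\{0,\dots,d(p)-1\}$.
\end{lemma}

Both lemmas are proved in Appendix~\ref{app:machine}.

\begin{proof}[\bf Proof of Theorem~\ref{th:compile}]
Let $K$ be the least power of two with $K\ge8W/\varepsilon^2$. By~\eqref{eq:error}, $K$ rounds give error at most $\varepsilon/2$. During these rounds all positions lie between $1-K$ and $K$, so we may replace $\mathbb Z$ by $\mathbb Z/2K$.

We repeatedly use the following fact~\cite{Ben73}. If a recoding of basis states and its inverse are both computable in polynomial time, then the recoding has a polynomial-size reversible circuit with clean ancillas.

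The circuit first recodes the input tuple as an input port. It prepares the position register with Hadamard gates and a shift. It then applies $K$ rounds. Finally it undoes the position state of the outgoing packet, and recodes each output port as its abstraction. It remains to implement one round with error $\delta=\varepsilon/2K$.

For $\Rs$, code an end as $(t,M,Q,j)$, where $(t,M)$ is the source of its step and $Q$ is the licence. Then $\Rs$ acts on $j$ alone, by a reflection of dimension at most three. This reflection depends only on the top constructor of $Q$, including its scalar if it has one.

For $\Rv$, use Lemma~\ref{lem:rank} to recode the ends at $p$, and the ports of $p$ at position $0$, as pairs $(p,i)$. The index $i$ ranges over an initial interval whose length is computable from $p$. Up to the sign of the output port, $\Rv$ negates the uniform superposition over this interval and fixes its complement. Such a superposition can be prepared, controlled on $p$, with polynomially many gates~\cite{Kit95}.

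By the Solovay--Kitaev theorem~\cite{DN06}, the two reflections and the shift therefore need $\mathrm{poly}(|\pi|,s,\log(1/\delta))$ gates. The errors of the $K$ rounds add up to at most $\varepsilon/2$.
\end{proof}

\subsection{Unitary reduction simulates circuits}\label{sec:complete}

The backward energy of $\mathcal N(\pi,s)$ counts every licensed way of reaching the result, whether or not it starts from an input. Ordinary encodings are therefore expensive. For instance, the Church boolean $\lambda a\,\lambda b\,a$ gives each abstraction in evaluation position exponentially many predecessors. We now show that pure terms can avoid this entirely.

A \emph{gate} on $n$ wires is given by a wire $j$, a permutation $\varpi$ of the other wires, and a $2\times2$ matrix $G$ of scalars. We require the two columns of $G$ to be distinct and its entries to have modulus at most $2$. The gate acts by
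\[
  \ket c_j\ket z\mapsto\sum_{y\in\{0,1\}}G_{yc}\,\ket y_j\ket{\varpi^c z}.
\]
Gates need not be unitary. The Hadamard, $T$ and controlled-swap gates are examples. A controlled-$Z$ is obtained from two controlled swaps and a $Z$ on a clean ancilla, so the unitary gates are universal.

\begin{theorem}[Completeness]\label{th:complete}
Let $\gamma_1,\dots,\gamma_m$ be gates on $n$ wires, with $m,n\geq1$, and let $0\le n'\le n$. Assume that $C\psi=\gamma_m\cdots\gamma_1(\ket{0^{n-n'}}\otimes\psi)$ is an isometry. Let $b$ be such that, for all unit $\psi$ and all $0\le i\le m$,
\[
  \|\gamma_i\cdots\gamma_1(\ket{0^{n-n'}}\otimes\psi)\|^2\le b,\qquad
  \|\gamma_{i+1}^\dagger\cdots\gamma_m^\dagger C\psi\|^2\le b .
\]
Then one can construct in polynomial time an $s$-bounded program $\pi$, with $s=O(m(n+m))$, that denotes $C$ and for which $\mathcal N(\pi,s)$ has cost $O(b\,s^3)$. Input bits are coded by two fixed abstractions. An output is a tuple of coded bits, with padding that does not depend on the input. For unitary gates one may take $b=1$.
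\end{theorem}

\begin{corollary}\label{cor:bqp}
A language is in $\mathsf{BQP}$ if and only if it can be decided as follows. From the instance, one computes in polynomial time a program with $n=0$ whose result is a unit vector. The program is $s$-bounded for a polynomial $s$, and $\mathcal N(\pi,s)$ has polynomial cost. One then measures the result and applies a polynomial-time predicate, which gives the right answer with probability at least $2/3$.
\end{corollary}
\begin{proof}
One direction is Theorem~\ref{th:compile} with a small constant $\varepsilon$. The other is Theorem~\ref{th:complete} with unitary gates and $n'=0$.
\end{proof}

\begin{example}
Let a Boolean circuit of polynomial size on $k$ bits, with $k$ even, accept exactly one string $x_*$. Put $N=2^k$. Consider the program that sums over all strings, keeps the accepted one and rescales.

Its first $k$ gates send $\ket0$ to $\beta(\ket0+\ket1)$ and $\ket1$ to $0$, with $\beta=1$ for half of them and $\beta=1/\sqrt2$ for the others. They produce $N^{-1/4}\sum_x\ket x$. The next gates compute the circuit reversibly, apply $\mathrm{diag}(0,1)$ to the answer, and uncompute. The last $k/2$ gates multiply by $\sqrt2$. The result is $\ket{x_*}$, with clean ancillas.

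Every forward vector has squared norm at most $\sqrt N$. Every backward vector is a basis vector multiplied by a number at most $N^{1/4}$. So $b=\sqrt N$, and Theorem~\ref{th:compile} gives a circuit of size $\sqrt N\,\mathrm{poly}(k)$. Unitary reduction thus attains Grover's speed-up from a term that contains no Grover iteration.
\end{example}

We now give the encoding. No function in it erases its argument, and each function body can be recognised from the terms it produces. The \emph{bits} and the \emph{markers} are
\[
  \bit_0=\lambda a\,\lambda a'\,(a)\,a'\,a,\qquad
  \bit_1=\lambda a\,\lambda a'\,(a')\,a'\,a,\qquad
  \tau_i=\lambda z\,(z)\,z\dots z ,
\]
where $1\le i\le m+2$ and the body of $\tau_i$ has $i+2$ occurrences of $z$.

Let $\gamma_i$ be given by $(j,\varpi,G)$. Let $\vec z=z_1\dots z_n$, let $\vec z_{-j}$ be this list without $z_j$, and let $\vec h$ be a list of $3(i-1)$ variables. Let $\vec z^{\,cy}$ be the list obtained by permuting $\vec z_{-j}$ by $\varpi^c$ and inserting $\bit_y$ in place $j$. For $1\le i\le m$ and $c,y\in\{0,1\}$, define
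\begin{align*}
  N_{icy}&=(k)\,\tau_{i+1}\,\vec z^{\,cy}\,\vec h\,t\,a'\,a,\\
  H_{ic}&=\lambda a'\,\lambda a\,\lambda k\,\lambda\vec z_{-j}\,\lambda\vec h\,\lambda t\,\bigl(G_{0c}.N_{ic0}+G_{1c}.N_{ic1}\bigr),\\
  F_i&=\lambda t\,\lambda\vec z\,\lambda\vec h\,(z_j)\,H_{i0}\,H_{i1}\,F_{i+1}\,\vec z_{-j}\,\vec h\,t,\\
  F_{m+1}&=\lambda t\,\lambda\vec z\,\lambda\vec h\,\lambda k\,(k)\,\tau_{m+2}\,\vec z\,\vec h\,t .
\end{align*}
In the last line $\vec h$ has length $3m$. The program is $\pi=((F_1)\,\tau_1\,\bit_0\dots\bit_0,\ \{\bit_0,\bit_1\},\ n')$, with $n-n'$ copies of $\bit_0$.

Let $J_1$ be the empty list and $J_{i+1}=J_i\,\tau_i\,H_{i1}\,H_{i0}$. For $x\in\{0,1\}^n$, let $\vec x=\bit_{x_1}\dots\bit_{x_n}$. For $i\le m$, a sequence of $\beta$-steps, whose length does not depend on $x$, passes through the terms
\begin{align}
  T_i(x)={}&(F_i)\,\tau_i\,\vec x\,J_i,\label{eq:call1}\\
  &(\bit_{x_j})\,H_{i0}\,H_{i1}\,F_{i+1}\,\vec x_{-j}\,J_i\,\tau_i,\label{eq:call2}\\
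  &(H_{ix_j})\,H_{i1}\,H_{i0}\,F_{i+1}\,\vec x_{-j}\,J_i\,\tau_i,\label{eq:call3}\\
  &G_{0x_j}.T_{i+1}(x^0)+G_{1x_j}.T_{i+1}(x^1).\label{eq:call4}
\end{align}
Here $x^y$ has $y$ on wire $j$ and $\varpi^{x_j}x_{-j}$ on the other wires. A step for the sum, and one for each scalar, complete the gate. We define $T_{m+1}(x)$ by~\eqref{eq:call1} as well. It reduces by $\beta$-steps to the output
\[
  \mathrm{Out}(x)=\lambda k\,(k)\,\tau_{m+2}\,\vec x\,J_{m+1}\,\tau_{m+1}.
\]
Let $\mathcal R$ be the set of terms reachable from the $T_1(x)$, for all $x\in\{0,1\}^n$. It contains every $T_i(x)$. The key property is that the backward wave cannot leave this set.

\begin{lemma}\label{lem:pred}
If a licensed step has a target in $\mathcal R$, then its source is in $\mathcal R$. Each term of $\mathcal R$ is a target of at most two such steps, and occurs once in each.
\end{lemma}
\begin{proof}
By matching each body in the library against the terms of $\mathcal R$. See Appendix~\ref{app:pred}.
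\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{th:complete}]
The term $F_i$ contains $F_{i+1}$ once, together with $O(n+m)$ other nodes. So $F_1$, the library, and the terms~\eqref{eq:call1}--\eqref{eq:call3} have size $O(m(n+m))$. In the functions that are applied, each variable occurs at most twice, so the same bound holds for all terms of $\mathcal R$. Each gate takes $O(n+m)$ steps. We can therefore choose $s=O(m(n+m))$ bounding $|\mathcal L|$, the sizes in $\mathcal R$, and the lengths of paths in $\mathcal R$. Identifying $\mathrm{Out}(x)$ with $\ket x$, the reductions above give $\sem{T_{i+1}(x)}=\gamma_m\cdots\gamma_{i+1}\ket x$. Hence $\pi$ denotes $C$.

All paths from a given term of $\mathcal R$ to an output have the same length. This length divides $\mathcal R$ into at most $s+1$ layers. Fix a unit vector $\psi$. For $M\in\mathcal R$, let $c(M)$ be the amplitude of $M$ when $\psi$ is reduced layer by layer, and let $g(M)=\ip{\sem M}{C\psi}$. We claim that on each layer
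\begin{equation}\label{eq:layers}
  \sum_M|c(M)|^2\le4b,\qquad\sum_M|g(M)|^2\le8b .
\end{equation}
On the layer of the $T_i(x)$, both sums are at most $b$ by hypothesis. The term~\eqref{eq:call4} determines $x$, because the columns of $G$ are distinct. So does $\mathrm{Out}(x)$. Hence the $\beta$-steps are bijections between consecutive layers, and they preserve both sums.

There remain the layers made of the terms $\alpha.T_{i+1}(x')$. Each term~\eqref{eq:call4} has two such targets, and each such target has at most two sources. This gives the first bound. For each $x'$ there are at most two scalars $\alpha$, and $|\alpha|\le2$. This gives the second.

By Lemma~\ref{lem:licence}, every step in $\mathcal R$ has a licence. Choosing one for each step turns $c$ into a flow of $\mathcal N(\pi,s)$. Each step has $\sum_{e\in r}|a_e|^2\le5$, so $\Wf(\psi)=O(bs)$.

For the backward energy, consider a vertex $(t,M)$. If $M\notin\mathcal R$, Lemma~\ref{lem:pred} shows that no path leads from it to any $\mathrm{Out}(x)$, so its ends contribute nothing. If $M\in\mathcal R$, then $\sem{(t,M)}$ is either $\sem M$ or zero, according to whether the counter leaves enough steps. By Lemma~\ref{lem:pred}, at most $3s|\mathcal L|$ ends lie at the vertices that carry $M$. Together with~\eqref{eq:layers}, this gives $\Wb(\psi)\le3s|\mathcal L|\cdot8b(s+1)=O(bs^3)$.
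\end{proof}

\subsection{Optimality of the simulation}\label{sec:opt}

We finally show that the cost is not an artefact of our construction. Consider the network of terms reachable from a finite set of terminating inputs, and suppose that it denotes an isometry $A$. This network is finite and acyclic, and each vertex is the source of at most one step. So the flow from $\psi$ to $A\psi$ is unique, and the numbers $f_e(\psi)$ and $g_e(\psi)$ are linear in $\psi$. They do not depend on the weights.

To make the scalars a black box, multiply each coefficient $a_e$ by an unknown phase $\exp(i\theta_e)$, with $\theta$ near $0$. In other words, replace each step $r$ by
\[
  p_0\step\sum_j\exp\bigl(i\theta_{(r,j)}-i\theta_{(r,0)}\bigr)\,\alpha_j\ket{p_j}.
\]
This gives $\sem\cdot_\theta$, $A_\theta$ and $S_\theta$, all smooth in $\theta$. The task is to apply $S_\theta$ to the vectors of $\mathcal P_0=\ell^2(I)\oplus\operatorname{ran}A$. At $\theta=0$ this means running the term forwards or backwards. For other $\theta$, the operator $A_\theta$ need not be an isometry.

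The phases are accessed through an oracle $\Omega_\theta$. It acts on a finite-dimensional space $\mathcal Q$ with basis vectors $\ket{e,\pm,k}$, and multiplies each of them by $\exp(\pm i\theta_e)$. The index $k$ ranges over an arbitrary finite set.

\begin{definition}
An \emph{evaluator} is a unitary $Z$ on a finite-dimensional space $\mathcal P\oplus\mathcal Z\oplus\mathcal Q$, independent of $\theta$, with the following property. For each $\theta$ near $0$ there are linear maps $l_\theta:\mathcal P_0\to\mathcal Z$ and $q_\theta:\mathcal P_0\to\mathcal Q$ such that
\[
  Z(\xi\oplus l_\theta\xi\oplus\Omega_\theta q_\theta\xi)=S_\theta\xi\oplus l_\theta\xi\oplus q_\theta\xi\qquad(\xi\in\mathcal P_0).
\]
These maps are part of the evaluator. Its \emph{query cost} is $\limsup_{\theta\to0}\|q_\theta\|^2$.
\end{definition}

This is a transducer in the canonical form of~\cite{BJY24}, and $\|q_\theta\xi\|^2$ is its Las Vegas query complexity~\cite{BY23}. In particular, an exact quantum algorithm for the task with $T$ queries gives an evaluator of query cost at most $T$. An evaluator may depend on the term in any way.

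\begin{theorem}[Optimality]\label{th:opt}
The infimum of the query costs of all evaluators equals the infimum, over all weights, of the cost $W$.
\end{theorem}

\begin{lemma}\label{lem:derivative}
At $\theta=0$, the partial derivative of $A_\theta\psi$ with respect to $\theta_e$ is $(\partial_eA)\psi=i\,f_e(\psi)\sem{p_e}$.
\end{lemma}
\begin{proof}
Applying $\sem\cdot_\theta$ to~\eqref{eq:flow} gives $A_\theta\psi+\sum_ef_e\sem{p_e}_\theta=A\psi$. Condition (N1) for the perturbed network gives $\sum_e\exp(i\theta_e)f_e\sem{p_e}_\theta=0$. Hence $A_\theta\psi-A\psi=\sum_e(\exp(i\theta_e)-1)f_e\sem{p_e}_\theta$, and we differentiate.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{th:opt}]
Write $\xi_\psi=(\psi,A\psi)$ and $\eta_\psi=(\psi,-A\psi)$. Every vector of $\mathcal P_0$ is an orthogonal sum $\xi_\psi+\eta_{\psi'}$, of squared norm $2\|\psi\|^2+2\|\psi'\|^2$.

\emph{From weights to an evaluator.} Let $D_\theta$ multiply each $\ket e\in\mathcal E$ by $\exp(i\theta_e)$. The perturbation leaves $\Rv$ unchanged and replaces $\Rs$ by $D_\theta\Rs D_\theta^\dagger$. By Lemma~\ref{lem:witness}, in the perturbed network we have $\xi\Rightarrow_{z}S_\theta\xi$ for a vector $z=z_\theta\xi$ that is linear in $\xi$ and continuous in $\theta$. Write $\Rv(\xi\oplus z)=S_\theta\xi\oplus q^-$, and put $q^+=\Rs D_\theta^\dagger q^-$. Then $D_\theta q^+=z$.

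Take $\mathcal Z=0$, $\mathcal Q=\mathcal E\oplus\mathcal E$ and $q_\theta\xi=q^+\oplus q^-$. The oracle turns this vector into $z\oplus D_\theta^\dagger q^-$. Let $Z$ apply $\Rv$ to the ports and the first copy of $\mathcal E$, apply $\Rs$ to the second copy, and exchange the two copies. This is an evaluator, with $\|q_\theta\xi\|^2=2\|z_\theta\xi\|^2$. For $\xi=\xi_\psi+\eta_{\psi'}$ we have
\[
  \|q_0\xi\|^2=2\Wf(\psi)+2\Wb(\psi')\le W\|\xi\|^2 .
\]
By continuity, its query cost is at most $W$.

\emph{From an evaluator to weights.} Let an evaluator have finite query cost $L$. Since $Z$ preserves inner products, we obtain the adversary identity of~\cite{BY23}:
\begin{equation}\label{eq:adv}
  \ip{\eta}{(S_{\theta'}^\dagger S_\theta-1)\xi}=\ip{q_{\theta'}\eta}{(\Omega_{\theta-\theta'}-1)\,q_\theta\xi}\qquad(\xi,\eta\in\mathcal P_0).
\end{equation}
Let $\zeta$ range over the $\nu$ vectors of signs $\pm1$ indexed by the ends. Let $\zeta^e$ be $\zeta$ with the sign at $e$ reversed. By compactness, there is a sequence $t\to0$ along which each $q_{t\zeta}$ converges to a map $\bar q_\zeta$, and $\|\bar q_\zeta\|^2\le L$. Let $\Pi_e$ be the projection of $\mathcal Q$ onto the span of the $\ket{e,\pm,k}$. Let $\Pi'_e$ be $\Pi_e$ followed by multiplication by the sign $\pm$.

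In~\eqref{eq:adv}, put $\theta=t\zeta$ and $\theta'=t\zeta^e$, divide by $2t\zeta_e$, and pass to the limit. This gives
\[
  \ip{S\eta}{(\partial_eS)\xi}=i\,\ip{\bar q_{\zeta^e}\eta}{\Pi'_e\bar q_\zeta\xi}.
\]
Take $\xi=\xi_\psi$ and $\eta=\eta_{\psi'}$. Differentiating $S_\theta(\psi,A_\theta\psi)=(\psi,A_\theta\psi)$ gives $(\partial_eS)\xi=(1-S)(0,(\partial_eA)\psi)$. Since $S\eta=-\eta$, the left-hand side above is $2\ip{A\psi'}{(\partial_eA)\psi}$. By Lemma~\ref{lem:derivative}, this equals $2i\,\overline{g_e(\psi')}f_e(\psi)$. Now define
\[
  Y_e\psi=\frac1{\sqrt{2\nu}}\bigoplus_\zeta\Pi'_e\,\bar q_\zeta\xi_\psi,\qquad
  Y'_e\psi=\frac1{\sqrt{2\nu}}\bigoplus_\zeta\Pi_e\,\bar q_{\zeta^e}\eta_\psi .
\]
We average over $\zeta$, and use that $\zeta\mapsto\zeta^e$ is a bijection and that $\sum_e\Pi_e=1$. We obtain
\begin{equation}\label{eq:factor}
  \ip{Y'_e\psi'}{Y_e\psi}=\overline{g_e(\psi')}f_e(\psi),\qquad
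  \sum_e\|Y_e\psi\|^2\le L\|\psi\|^2,\qquad
  \sum_e\|Y'_e\psi\|^2\le L\|\psi\|^2 .
\end{equation}

Suppose that neither of the linear forms $f_e$, $g_e$ is zero. By~\eqref{eq:factor}, the projection of $Y_e\psi$ onto the range of $Y'_e$ vanishes whenever $f_e(\psi)=0$. So this projection is $f_e(\psi)h_e$ for a fixed vector $h_e$. It follows that $\ip{Y'_e\psi'}{h_e}=\overline{g_e(\psi')}$, and so $h_e\ne0$. Put $w_e=\|h_e\|^{-2}$. Then, using the Cauchy--Schwarz inequality for the second bound,
\[
  |f_e(\psi)|^2/w_e\le\|Y_e\psi\|^2,\qquad w_e|g_e(\psi)|^2\le\|Y'_e\psi\|^2 .
\]
If instead $f_e=0$ or $g_e=0$, a small or large $w_e$ makes the contribution of $e$ to both energies as small as we wish. Summing over $e$ and using~\eqref{eq:factor}, we find that the infimum of $W$ is at most $L$.
\end{proof}

\begin{remark}
For a single input, optimising each weight shows that the best cost is $\sum_e|f_e|\,|g_e|$. By Lemma~\ref{lem:derivative}, this is the first-order sensitivity of $\ip{A\psi}{A_\theta\psi}$ to the individual coefficients, summed over the ends. The quantum cost of a reduction is thus its condition number.
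\end{remark}

\section{Discussion and perspectives}\label{sec:disc}

\subsection{The price of forgetting}\label{sec:forget}
In the classical call-by-value $\lambda$-calculus, the number of $\beta$-steps is a reasonable measure of time. This cannot be expected here, for a reason known from the comparison of quantum oracles~\cite{KKVB02}. A permutation computed by a small Boolean circuit is denoted by an ordinary $\lambda$-term with a small bound $s$, and this term is an isometry. A circuit that executes it without garbage inverts the permutation when it is run backwards. So if some permutation is one-way against quantum circuits, the factor $W$ in Theorem~\ref{th:compile} cannot be replaced by a polynomial in $|\pi|$ and $s$. The backward energy is what the machine pays for the information that a term forgets.

This separates two questions that type systems for quantum control treat together. Whether a term can be executed depends only on the operator it denotes. How fast it is executed depends on how it is written.

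\subsection{Conclusion}
We have shown that arbitrary superpositions of untyped $\lambda$-terms are compatible with a unitary evolution. This evolution executes exactly the isometric terms, it is polynomially equivalent to quantum circuits, and its best cost is optimal in the black-box model. Theorems~\ref{th:sim}, \ref{th:all} and~\ref{th:opt} do not depend on the call-by-value strategy. Their proofs also apply to the weak call-by-name calculus of~\cite{ADPTV14}, with contexts $E::=[\,]\mid(E)\,N$ and arbitrary arguments in the $\beta$-step.

Several questions remain. A type system could now be used to bound the backward energy, instead of enforcing unitarity, and such a system might make the usual encodings of data efficient. It is also natural to ask how the continuation-passing translations of~\cite{ADPTV14} change the cost. Finally, our flows are finite. Some recursive terms have an infinite reduction whose result is a convergent series, and it remains to determine which of them can be executed in this way.

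\appendix
\section{Detailed proofs}

\subsection{Proof of Lemma~\ref{lem:agree}}\label{app:agree}
Call \emph{leaves} of $M$ the abstractions reachable from $M$ by steps. We prove in addition that the value can be chosen so that its basis terms are exactly the leaves of $M$, possibly with zero coefficients.

Let $\mu(M)$ be the largest number of rules, other than associativity and commutativity, in a reduction from $M$. It is finite by K\H{o}nig's lemma. We use induction on $\mu(M)$, and then on the size of $M$. The cases of an abstraction and of $0$ are immediate. The cases of a sum and of a scalar multiple follow from the induction hypothesis.

Let $M=(M_1)\,M_2$. Since $\mu(M_1)\le\mu(M)$, the induction hypothesis gives a value $V_1$ for $M_1$. Reduction is allowed in the argument of $V_1$, so $\mu(M_2)\le\mu(M)$, and we obtain a value $V_2$ for $M_2$. The linearity rules turn $(V_1)\,V_2$ into a linear combination of the terms $(B)\,B'$, where $B$ is a leaf of $M_1$ and $B'$ is a leaf of $M_2$. The coefficients multiply. Each $(B)\,B'$ has a $\beta$-reduct with smaller $\mu$, to which the induction hypothesis applies.

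The paths of steps from $M$ evaluate $M_1$, then $M_2$ under each leaf $B$, and then exactly these $\beta$-reducts. So $M$ terminates, and the value obtained has the required leaves and coefficients.\qed

\subsection{Proofs of Lemmas~\ref{lem:licence} and~\ref{lem:rank}}\label{app:machine}

\begin{proof}[\bf Proof of Lemma~\ref{lem:licence}]
Let $\mathcal G$ be the least set of closed terms with the following two properties. It is closed under application. It contains $Q[\varsigma]$ whenever $Q\in\mathcal L$ and $\varsigma$ maps the free variables of $Q$ to abstractions in $\mathcal G$. Then $M\in\mathcal G$. By induction on the definition of $\mathcal G$:
\begin{enumerate}
\item if an application is in $\mathcal G$, then so are its two components;
\item every other member of $\mathcal G$ is some $Q[\varsigma]$ as above, with $Q$ not a variable.
\end{enumerate}
Indeed, when $Q$ is a variable, $Q[\varsigma]$ is an abstraction that was generated earlier.

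Consider the step from a term $E[N]\in\mathcal G$, where $N$ is the redex. By~(1), the term that it consumes is in $\mathcal G$. By~(2), the step is licensed by some $Q$. If $Q=\lambda x\,Q_1$, the argument $B$ is in $\mathcal G$ by~(1), so the contractum $Q_1[\varsigma,x:=B]$ is in $\mathcal G$. If $Q$ is a sum or a scalar multiple, the instances by $\varsigma$ of its immediate subterms are in $\mathcal G$. The terms that make up $E$ are in $\mathcal G$ by~(1), so the targets are in $\mathcal G$. The lemma follows by induction on the path.
\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{lem:rank}]
We represent terms with de Bruijn indices. Substituted terms are closed, so deciding whether a closed term is an instance of $Q$ is first-order matching. It takes polynomial time, and the substitution is unique. The source ends at $p$ can therefore be listed by trying each $Q\in\mathcal L$.

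Let $M$ be the term carried by $p$. A target end at $p$ is determined by the following data, and determines them in turn:
\begin{enumerate}
\item the counter $t<s$ of its source, which is forced unless $p$ is an output;
\item a decomposition $M=E[N]$;
\item an abstraction, sum or scalar multiple $Q\in\mathcal L$, and the position $j$ of an immediate subterm $Q_j$ of which $N$ is an instance;
\item closed abstractions for the variables whose values $N$ does not determine.
\end{enumerate}
In~(4), the variables concerned are the bound variable of $Q$ if it does not occur in the body, or the free variables that occur only in the other summand.

There are polynomially many choices for (1)--(3). For each of them, the only constraint on~(4) is that the source be small; the other target of a sum is then small too. This says that the abstractions $B_1,\dots,B_k$ in~(4) use only the scalars of $\pi$ and satisfy $\sum_i m_i\,\mathrm{size}(B_i)\le s'$. The multiplicities $m_i\ge1$ and the bound $s'\le s$ are known.

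We count these tuples by the usual recursive method (see~\cite{GL13} for pure terms). Let $\kappa$ be the number of scalars in $\pi$. Let $\Lambda(l,d)$ be the number of terms of size $l$ over $d$ given free variables. Then $\Lambda(1,d)=d+1$, and for $l\ge2$,
\[
  \Lambda(l,d)=\Lambda(l-1,d+1)+\kappa\,\Lambda(l-1,d)+2\sum_{l_1+l_2=l-1}\Lambda(l_1,d)\,\Lambda(l_2,d),
\]
where $l_1,l_2\geq1$. There are $\Lambda(l-1,1)$ closed abstractions of size $l\geq2$. A second recurrence, on $k$ and on the remaining size, counts the tuples. The tables have polynomially many entries, each with polynomially many bits.

Each of these recurrences expresses a set as a disjoint union of polynomially many products of sets that are already counted. We number a union by adding offsets, and a product by quotient and remainder. This computes the bijection and its inverse in polynomial time.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:pred}}\label{app:pred}

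We call \emph{combinators} the closed terms $\bit_c$, $\tau_i$, $H_{ic}$ and $F_i$. A \emph{tail} of a combinator is an abstraction obtained by removing $d\ge0$ of its leading $\lambda$s. The tail is \emph{proper} if $d>0$. The \emph{core} is what remains when all the leading $\lambda$s are removed. A \emph{spine} is a term $(V_0)\,V_1\dots V_l$, with $l\geq0$, whose \emph{atoms} $V_k$ are variables or closed abstractions. Every abstraction in $\mathcal L$ is a tail. No core is a variable, and each core contains all the variables bound in front of it. The two summands in the core of $H_{ic}$ have the same free variables.

\medskip\noindent\emph{Claim. A closed abstraction is an instance of at most one tail of one combinator.}

Instantiation preserves the number of leading $\lambda$s and the form of the core. It also preserves the scalars, the number of atoms and the closed atoms of the core. If the core is a sum, the combinator is some $H_{ic}$. The marker then determines $i$, and the pair of scalars determines $c$. If the core repeats a single bound variable, the combinator is a marker, determined by the number of atoms. Otherwise, a core with three atoms comes from a bit. This bit is $\bit_1$ exactly when the first atom is the innermost bound variable. The core of $F_i$ has $n+3i+1\ge5$ atoms for $i\le m$, and $n+3m+3$ atoms for $i=m+1$. These numbers are distinct. Once the combinator is known, the number of leading $\lambda$s determines $d$. This proves the claim. In particular, no combinator is an instance of a proper tail.

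\medskip
The set $\mathcal R$ consists of the sums~\eqref{eq:call4}, their summands, and spines. Each of these spines is obtained from one of~\eqref{eq:call1}--\eqref{eq:call3} by letting the first atom consume $d\ge0$ arguments, while it remains an instance of one of its tails. From the lists of arguments we read off three facts about a spine $(V_0)\,V_1\dots V_l$ in $\mathcal R$.
\begin{enumerate}
\item[(a)] The atoms $V_1,\dots,V_l$ are combinators. The atom $V_0$ is a combinator only if $d=0$.
\item[(b)] If $V_1=H_{i0}$ and $V_2=H_{i1}$, the spine is~\eqref{eq:call2} itself. Elsewhere $H_{i0}$ is followed by $F_{i+1}$, by a marker, or by nothing.
\item[(c)] If $V_1=\tau_i$ and some later atom is a bit, the spine is~\eqref{eq:call1} itself. All other occurrences of markers come after the last bit.
\end{enumerate}

Now let $M=E[N]\in\mathcal R$ be a target of a step in the context $E$, licensed by $Q$. Then $N$ is an instance of an immediate subterm $P$ of $Q$. The term $P$ is a proper tail, a core, a summand $G_{yc}.N_{icy}$, or some $N_{icy}$. In each case $P$ contains all the variables involved in the step, so $Q$ and the match determine the source.

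Suppose first that $M$ is a spine. By the grammar of contexts, $N$ is either $V_1$ or a prefix $(V_0)\,V_1\dots V_k$. We consider the possible forms of $P$.
\begin{itemize}
\item \emph{$P$ is a proper tail.} By (a) and the claim, $N=V_0$ and $d>0$. The claim then identifies $P$ and $Q$. The source is the preceding spine, in which $d-1$ arguments have been consumed.
\item \emph{$P$ is the core of a bit or of a marker.} Then $V_0=V_1$ or $V_0=V_2$, so $d=0$ by (a). Among~\eqref{eq:call1}--\eqref{eq:call3}, this happens only in~\eqref{eq:call3}, which begins with $(H_{ic})\,H_{i1}\,H_{i0}$. Since $H_{i0}\ne H_{i1}$, the only core that matches is that of $\bit_c$, with $a:=H_{i0}$ and $a':=H_{i1}$. The source is the term between~\eqref{eq:call2} and~\eqref{eq:call3}.
\item \emph{$P$ is the core of $F_i$ with $i\le m$.} By (b), $M$ is~\eqref{eq:call2}. Counting atoms gives $N=M$. The source is the last term before~\eqref{eq:call2} on the path from $T_i(x)$.
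\item \emph{$P$ is the core of $F_{m+1}$.} This requires $V_1=\tau_{m+2}$, which never happens.
\item \emph{$P$ is some $N_{icy}$.} Then $V_1=\tau_{i+1}$ and a later atom is $\bit_y$. By (c), $M=T_{i+1}(x')$ for some $x'$ with $x'_j=y$. Counting atoms gives $N=M$. The source is $G_{yc}.T_{i+1}(x')$. It is a summand of~\eqref{eq:call4} for the string $x$ given by $x_j=c$ and $x_{-j}=\varpi^{-c}x'_{-j}$. There are at most two such sources, one for each $c$.
\end{itemize}
These cases concern pairwise different spines $M$.

Suppose next that $M=\alpha.T_{i+1}(x')$. Then $E$ is empty and $P$ is a summand. The marker forces $P=G_{yc}.N_{icy}$ for this same $i$, with $y=x'_j$. The source is the term~\eqref{eq:call4} for the string $x$ just described. Again there are at most two sources.

Finally, suppose that $M$ is a sum~\eqref{eq:call4}. Then $E$ is empty, and the marker and the scalars force $P$ to be the core of $H_{ix_j}$. The source is the last term before $M$ on the path from $T_i(x)$.

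In every case the source is in $\mathcal R$, and $M$ has at most two sources. The two summands of~\eqref{eq:call4} are different terms, so $M$ occurs once among the targets of each.\qed

\end{document}
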